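# Vortices near the first critical rotation: arbitrary concentration sets, reduction to a Coulomb gas, and the buckling of vortex chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alama, Bronsard and Millot found the leading-order Γ-limit of a rotating Ginzburg–Landau energy whose vortices concentrate on a $C^2$ curve. We remove every assumption on the concentration set. We show that global minimizers have only simple positive vortices, and that their energy equals the minimum of an explicit Coulomb gas energy up to $\varepsilon^{1/4}$, although the number of vortices diverges. For a nondegenerate closed curve carrying $O(|\ln\varepsilon|^{1/2})$ vortices, we expand the energy up to $o(1)$ per vortex. We also prove a sharp transition from a locally equally spaced chain of vortices to a buckled one.

## 1. Setting and results

Let $D\subset\mathbb R^2=\mathbb C$ be smooth, bounded and simply connected. Let $\zeta\ge0$ be Lipschitz, with $\zeta=0$ on $\partial D$ and $\zeta_{\max}=\max\zeta>0$. Put $\Sigma=\{\zeta=\zeta_{\max}\}$ and
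$$L=|\ln\varepsilon|,\qquad \Omega=\frac{L}{2\zeta_{\max}}+\omega,\qquad m=\zeta_{\max}\,\omega,\qquad 1\ll\omega\ll L\quad(\varepsilon\to0).$$
These are our standing assumptions. For $u\in H^1(D;\mathbb C)$, let $j(u)=\operatorname{Im}(\bar u\nabla u)$ and
$$E_\varepsilon(u;B)=\int_B\frac{|\nabla u|^2}{2}+\frac{(1-|u|^2)^2}{4\varepsilon^2},\qquad \mathcal F_\varepsilon(u)=E_\varepsilon(u;D)+\Omega\int_D\nabla^\perp\zeta\cdot j(u).$$
Let $G$ be the Dirichlet Green function of $D$, and $I(\mu)=\frac12\iint G\,d\mu\,d\mu$. We write $\|\cdot\|_*$ for the norm of $(C_0^{0,1}(D))^*$.

### Previous results

Assume that $\Sigma$ is a $C^2$ Jordan curve or arc. Alama, Bronsard and Millot [1] proved that $\omega^{-2}\mathcal F_\varepsilon$ Γ-converges to $I(\mu)-\zeta_{\max}\mu(D)$. They remark that finite unions of such curves, and regions bounded by them, can also be treated. Their theorem gives $\min\mathcal F_\varepsilon$ up to $o(\omega^2)$ and the vorticity up to $o(\omega)$. Rougerie [2] determined the limiting distribution of a ring of vortices in a rotating condensate.

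Finer expansions are known in other situations. For boundedly many vortices, see [3, 4]. When $N\to\infty$ vortices fill a two-dimensional region, Sandier and Serfaty [5] reach precision $o(N)$ for the magnetic model. Contreras and Serfaty [6] and Contreras and Jerrard [7] treat local minimizers with many vortices, obtained by minimizing in classes with prescribed vorticity.

For curves, García-Azpeitia and Hudson [8] show that, with smooth confinement, no smooth equilibrium curve locally minimizes the mean-field energy. The linear zigzag instability of chains of charges is well known in physics [9]. I know of no previous result giving the next-order energy, or the microscopic arrangement, of minimizers of $\mathcal F_\varepsilon$ that concentrate on a curve.

### New results

Let $\mathcal M$ be the set of nonnegative measures in $H^{-1}(D)$ supported in $\Sigma$.

**Theorem 1 (arbitrary $\Sigma$).** Under the standing assumptions alone, the following hold along any sequence $\varepsilon\to0$.

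1. If $\mathcal F_\varepsilon(u_\varepsilon)\le C\omega^2$, then a subsequence of $\omega^{-1}\operatorname{curl}j(u_\varepsilon)$ converges in $\|\cdot\|_*$ to some $\mu\in\mathcal M$.
2. If $\omega^{-1}\operatorname{curl}j(u_\varepsilon)\to\mu\in\mathcal M$, then $\liminf\omega^{-2}\mathcal F_\varepsilon(u_\varepsilon)\ge I(\mu)-\zeta_{\max}\mu(D)$.
3. Every $\mu\in\mathcal M$ is such a limit, for a sequence with $\omega^{-2}\mathcal F_\varepsilon(u_\varepsilon)\to I(\mu)-\zeta_{\max}\mu(D)$.

Parts 1 and 2 are proved in this generality in [1, §§2–3]. Part 3 is new.

The main results are Theorems 2 and 3. Write
$$g=2\pi G=-\ln|x-y|+R(x,y),\qquad V=\Omega(\zeta_{\max}-\zeta),\qquad K=\{\zeta\ge\zeta_{\max}/2\}.$$
Let $\gamma$ be the core constant defined in (2) below. For $N\ge0$ and $\mathbf a\in K^N$, set
$$H(\mathbf a)=\sum_j\big[2\pi(V(a_j)-m)+\gamma+\pi R(a_j,a_j)\big]+\pi\sum_{j\ne k}g(a_j,a_k).$$
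By $\min H$ we mean the minimum over both $N$ and $\mathbf a$.

**Theorem 2 (reduction to a Coulomb gas).** Under the standing assumptions alone, let $\varepsilon$ be small and let $u$ minimize $\mathcal F_\varepsilon$. Then $u$ has finitely many zeros $a_1,\dots,a_N$. They lie in $K$, are nondegenerate of degree $+1$, and are at mutual distance at least $c/L$. Moreover,
$$|\min\mathcal F_\varepsilon-\min H|\le\varepsilon^{1/4},\qquad H(\mathbf a)\le\min H+\varepsilon^{1/4},\qquad\Big\|\operatorname{curl}j(u)-2\pi\sum_j\delta_{a_j}\Big\|_*\le\varepsilon^{1/4}.$$

To state the result for curves we need a model problem. For $z\in\mathbb C^M$ with $y_j=\operatorname{Im}z_j$, and for $\kappa>0$, put
$$W(z)=M\ln M-\sum_{j\ne k}\ln\Big|2\sin\frac{\pi(z_j-z_k)}M\Big|,\qquad e(\kappa)=\inf_{M\ge1,\ z\in\mathbb C^M}\frac{W(z)+\kappa\sum_j y_j^2}{M}.$$
In §4 we show that $e$ is continuous and that there is a universal constant $\kappa_c$ with
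$$e<0\ \text{ on }(0,\kappa_c),\qquad e=0\ \text{ on }[\kappa_c,\infty),\qquad \pi^2/2\le\kappa_c\le2\pi^2/3.\tag{1}$$
We set $e(\infty)=0$ and $1/\infty=0$. The geometric hypothesis is:

**(ND)** $\Sigma$ is a smooth Jordan curve, $\zeta$ is smooth near $\Sigma$, and $q=-\partial_\nu^2\zeta>0$ on $\Sigma$.

Let $p$ equal $1$ on and inside $\Sigma$, vanish on $\partial D$, and be harmonic in between. Let $\sigma>0$ be the trace of $|\nabla p|$ on $\Sigma$ from outside. Put
$$\mathfrak c=\int_\Sigma\sigma\,ds,\qquad n=\frac{m\sigma}{2\pi}.$$
Thus $\mu_*=\sigma\,ds/\mathfrak c$ is the Green equilibrium measure, and $I(\mu_*)=1/(2\mathfrak c)$.

**Theorem 3 (expansion, crystallization and buckling).** Assume (ND) and $\Omega/m^2\to\lambda\in(0,\infty]$. Define $\kappa=4\pi^2\lambda q/\sigma^2$ on $\Sigma$.

**(a)** The minimal energy is
$$\min\mathcal F_\varepsilon=-\frac{\mathfrak c}2m^2-\frac{\mathfrak c}2m\ln m+\frac m2\int_\Sigma\Big[\frac\gamma\pi-\ln\sigma-\frac{\pi^2}\kappa+e(\kappa)\Big]\sigma\,ds+o(m).$$

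**(b)** All zeros of a minimizer lie within $C/m$ of $\Sigma$, and their number is $\mathfrak cm/2\pi+O(\ln m)$. Uniformly over arcs $\Sigma'\subset\Sigma$, the number of zeros projecting into $\Sigma'$ is $\int_{\Sigma'}n\,ds+O(\ln^2m)$.

Order the zeros cyclically by their projections on $\Sigma$. Let $t_j$ be the signed distance of $a_j$ from $\Sigma$, positive outside. Fix a closed arc $\Sigma'$ of positive length, possibly all of $\Sigma$.

**(c)** Suppose $\kappa>\kappa_c$ on $\Sigma'$, and let $\delta>0$. Then all but $o(m)$ of the zeros projecting into $\Sigma'$ satisfy
$$\big|\,n\,|a_{j+1}-a_j|-1\big|+|n\,t_j-\pi/\kappa|\le\delta,$$
where $n$ and $\kappa$ are evaluated at the projection of $a_j$.

**(d)** Suppose $\kappa<\kappa_c$ on $\Sigma'$. Then, for some $c>0$, at least $cm$ of the zeros projecting into $\Sigma'$ satisfy $|t_{j+1}-t_j|\ge c/m$.

The first term in (a) is the one found in [1]. Up to subsequences, the hypothesis on $\lambda$ means $\omega=O(\sqrt L)$. By (c) and (d), the chain first buckles at
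$$\omega_c^2=c_*\,\frac{|\ln\varepsilon|}{\zeta_{\max}^3}\,\min_\Sigma\frac q{\sigma^2},\qquad c_*=\frac{2\pi^2}{\kappa_c}\in[3,4].$$

I do not determine $c_*$ exactly; linear stability suggests $c_*=4$. For $\sqrt L\ll\omega\ll L$, Theorems 1 and 2 apply, but I do not expand $\min H$.

### Results used

Besides parts 1 and 2 of Theorem 1 and standard elliptic theory, we use two facts.

**Entire local minimizers** (Shafrir, Mironescu, Sandier [10]). Consider solutions of $-\Delta u=u(1-|u|^2)$ in $\mathbb R^2$ that minimize $E_1$ on every disc for their own boundary values. They are exactly the unimodular constants and, up to translation, constant phase and conjugation, the vortex $U=f(r)e^{i\theta}$. Its profile satisfies $f(0)=0$, $f'>0$ on $[0,\infty)$, $1-f=O(r^{-2})$ and $f'=O(r^{-3})$ [11]. Hence, for a constant $\gamma$,
$$E_1(U;B(0,r))=\pi\ln r+\gamma+O(r^{-2}).\tag{2}$$

**Hoeffding's strong law** [12]. If the $X_k$ are i.i.d. and $F$ is symmetric with $\mathbb E|F(X_1,X_2)|<\infty$, then almost surely $N^{-2}\sum_{j\ne k\le N}F(X_j,X_k)\to\mathbb EF(X_1,X_2)$.

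Constants $c,C>0$ never depend on $\varepsilon$ or on the choice of minimizer.

## 2. Test functions and proof of Theorem 1

Given points $a_j$, let $h=\sum_j g(\cdot,a_j)$, and write $h=-\ln|x-a_j|+\hat h_j$ near $a_j$. If the discs $B_j=B(a_j,s_j)$ have disjoint closures in $D$, Green's formula gives
$$\frac12\int_{D\setminus\bigcup B_j}|\nabla h|^2=\sum_j\Big[\pi\ln\frac1{s_j}+\pi\hat h_j(a_j)-\frac12\int_{B_j}|\nabla\hat h_j|^2\Big].\tag{3}$$
Since $\Omega\zeta_{\max}=L/2+m$, we also have
$$H(\mathbf a)=\sum_j\big[\pi L+\gamma+\pi\hat h_j(a_j)-2\pi\Omega\zeta(a_j)\big].\tag{4}$$

**Lemma 4.** Let $\mathbf a\in K^N$, with $N\le L$ and mutual distances at least $\varepsilon^{1/4}$. There is $u\in H^1(D;\mathbb C)$ with
$$\mathcal F_\varepsilon(u)\le H(\mathbf a)+C\varepsilon^{1/2}L^2,\qquad\Big\|\operatorname{curl}j(u)-2\pi\sum_j\delta_{a_j}\Big\|_*\le C\varepsilon^{1/2}L.$$

*Proof.* This is the construction of [3]. Let $s_j=s=\varepsilon^{1/2}$, and let $v$ be unimodular with $j(v)=-\nabla^\perp h$. Take $u=\rho v$, where $\rho=f(|x-a_j|/\varepsilon)/f(s/\varepsilon)$ in $B_j$ and $\rho=1$ elsewhere.

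In $B_j$, $\rho$ is radial and $\hat h_j$ is harmonic, so the cross term in $\int\rho^2|\nabla h|^2$ vanishes. By (2),
$$E_\varepsilon(u;B_j)\le\pi\ln(s/\varepsilon)+\gamma+C\varepsilon L+\tfrac12\int_{B_j}|\nabla\hat h_j|^2.$$
Since $|\nabla_xg(x,y)|\le C/|x-y|$, we have $\|j(u)-j(v)\|_{L^1}\le\sum_j\int_{B_j}|\nabla h|\le CLs$. Finally, $\operatorname{curl}j(v)=2\pi\sum\delta_{a_j}$. The claims follow from (3) and (4). ∎

**Proof of Theorem 1, part 3.** For $\mu=0$, take $u=1$. Otherwise let $N=\lfloor\omega\mu(D)/2\pi\rfloor$, and let $X_1,X_2,\dots$ be i.i.d. with law $\mu/\mu(D)$. Since $I(\mu)<\infty$, there is a realization in $\Sigma$ with
$$\frac{2\pi}\omega\sum_{j\le N}\delta_{X_j}\rightharpoonup\mu,\qquad\frac\pi{\omega^2}\sum_{j\ne k\le N}g(X_j,X_k)\to I(\mu).$$

A pair at distance less than $\varepsilon^{1/4}$ has $g\ge L/5$. So there are $O(N^2/L)=o(N)$ such pairs. Delete all their points. This leaves the weak limit unchanged and does not increase the interaction, because $g\ge0$.

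As $V=0$ on $\Sigma$, the remaining points satisfy $H\le\omega^2(I(\mu)-\zeta_{\max}\mu(D)+o(1))$. Weak convergence of bounded measures implies convergence in $\|\cdot\|_*$. Lemma 4 and part 2 finish the proof. ∎

### Almost minimizers of $H$

Since $g\ge c>0$ on $K\times K$, we have $H\ge cN(N-1)-CmN$. Also $H=0$ for $N=0$. So $\min H$ is attained.

Call $\mathbf a$ an *almost minimizer* if $H(\mathbf a)\le\min H+1$. Then $N\le Cm$. Put $h_j=h-g(\cdot,a_j)$. Removing $a_j$, adding a point of $\Sigma$, and moving $a_j$ to $\Sigma$ give, respectively,
$$h_j(a_j)+V(a_j)\le m+C,\qquad\min_\Sigma h\ge m-C,\qquad h_j(a_j)+V(a_j)\le\min_\Sigma h_j+C.\tag{5}$$
The first inequality gives $|a_j-a_k|\ge ce^{-m}\ge\varepsilon^{1/4}$. Lemma 4 therefore yields
$$\min\mathcal F_\varepsilon\le\min H+C\varepsilon^{1/2}L^2.\tag{6}$$

## 3. Proof of Theorem 2

Let $u$ be a minimizer and $Z$ its zero set. Put $A=\Omega\nabla^\perp\zeta$, $\rho=|u|$ and $v=u/\rho$.

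### Step 1. Vortex cores

We have $|A|\le CL$, and $\int_D A\cdot\nabla\varphi=0$ for all $\varphi\in H^1(D)$. Hence
$$-\Delta u-2iA\cdot\nabla u=\varepsilon^{-2}u(1-\rho^2)\ \text{ in }D,\qquad\partial_\nu u=0\ \text{ on }\partial D,$$
and $u\in W^{2,s}$ for every finite $s$. Moreover,
$$\tfrac12\Delta\rho^2=|\nabla u|^2+2A\cdot j(u)-\varepsilon^{-2}\rho^2(1-\rho^2)\ge\varepsilon^{-2}\rho^2(\rho^2-1-\varepsilon^2|A|^2).\tag{7}$$
The maximum principle, elliptic estimates at scale $\varepsilon$, and $\mathcal F_\varepsilon(u)\le\mathcal F_\varepsilon(1)=0$ give
$$\rho^2\le1+C\varepsilon^2L^2,\qquad|\nabla u|\le C/\varepsilon,\qquad E_\varepsilon(u;D)\le CL^2.\tag{8}$$

For any $x_\varepsilon\in\overline D$, the maps $u(x_\varepsilon+\varepsilon\,\cdot)$ subconverge locally in $C^1$, up to the boundary. Since $\varepsilon A\to0$, the limit locally minimizes $E_1$, either in the plane or in a half-plane with free boundary values.

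In the second case its even reflection is an entire local minimizer, because any competitor can be compared on each half-plane. An even map is not injective, whereas $U$ is. So in this case the limit is a unimodular constant.

The map $U$ is a diffeomorphism onto the unit disc. Arguing by contradiction, we obtain $C_0\ge2$ such that the following hold for small $\varepsilon$.

- $Z$ is finite, and each $a\in Z$ is nondegenerate, of degree $d_a=\pm1$.
- $\rho\ge1/2$ wherever $\operatorname{dist}(\cdot,Z)\ge C_0\varepsilon$.
- In $B(a,2C_0\varepsilon)$ we have $\rho\ge c|x-a|/\varepsilon$, and hence $|j(v)|\le C/|x-a|$.
- If $r$ is the least distance from a zero to another zero or to $\partial D$, then $r/\varepsilon\to\infty$.

In particular, $\operatorname{curl}j(v)=2\pi\sum d_a\delta_a$.

### Step 2. A two-point inequality

Let $J=j(u)+\rho^2A$. Varying the phase of $u$ gives $\int_DJ\cdot\nabla\varphi=0$ for all $\varphi\in C^\infty(\overline D)$. Thus $J=-\nabla^\perp\psi$, where $\psi$ vanishes outside $D$ and is $C/\varepsilon$-Lipschitz on $\mathbb R^2$. We claim that
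$$|\psi(x)-\psi(y)|\le\ln\Big(1+\frac{|x-y|}\varepsilon\Big)+C,\tag{9}$$
$$|\psi(x)|\le\frac12\ln\Big(1+\frac{\operatorname{dist}(x,\partial D)}\varepsilon\Big)+C.\tag{10}$$

We use the product substitution of Lassoued and Mironescu [13]. For Lipschitz $w$, expand $\mathcal F_\varepsilon(uw)$ and use the identity in (7), tested against $|w|^2-1$. This gives
$$0\le\mathcal F_\varepsilon(uw)-\mathcal F_\varepsilon(u)=\int_D\frac{\rho^2|\nabla w|^2}2+\frac{\rho^4(1-|w|^2)^2}{4\varepsilon^2}+\int_{\mathbb R^2}\psi\operatorname{curl}j(w).$$
Let $w_x(z)=(z-x)/\max(|z-x|,\varepsilon)$. For $4\varepsilon\le|x-y|\le C$, take $w=w_x\bar w_y$. Then $E_\varepsilon(w;\mathbb R^2)\le2\pi\ln(|x-y|/\varepsilon)+C$.

The function $\operatorname{curl}j(w)$ is $O(\varepsilon^{-2})$ and is supported in $B(x,\varepsilon)\cup B(y,\varepsilon)$. Its integrals over these discs are $2\pi$ and $-2\pi$. Using both $w$ and $\bar w$, together with (8), we get
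$$2\pi|\psi(x)-\psi(y)|\le E_\varepsilon(w;D)+C.$$
With the Lipschitz bound at shorter distances, this proves (9).

For (10), let $d=\operatorname{dist}(x,\partial D)$; we may assume $x\in D$ and $d\ge C\varepsilon$. Choose $y$ with $|x-y|\le Cd$ and $B(y,cd)\cap D=\emptyset$. Then $\psi(y)=0$. The disc $B(y,cd)$ carries at least $\pi\ln(d/\varepsilon)-C$ of the energy of $w$, so $E_\varepsilon(w;D)\le\pi\ln(d/\varepsilon)+C$. This proves (10).

### Step 3. Local estimates

Put $Y=J-j(v)=(\rho^2-1)j(v)+\rho^2A$. Then
$$-\Delta\psi=2\pi\sum_a d_a\delta_a+\operatorname{curl}Y\quad\text{in }D.\tag{11}$$
Let $x\in\overline D$ and $2C_0\varepsilon\le t\le\min(\operatorname{dist}(x,Z),1/L)$. We claim that
$$\int_{B(x,t/4)}|\nabla\psi|^2\le C\ln^2\frac t\varepsilon,\qquad\int_{B(x,t/8)\cap D}|Y|\le C\varepsilon\ln^2\frac t\varepsilon+CLt^2.\tag{12}$$

In $B(x,t/2)\cap D$ we have $\rho\ge1/2$, and $j(v)=J/\rho^2-A$ is curl-free. This says $\operatorname{div}(\rho^{-2}\nabla\psi+\Omega\nabla\zeta)=0$. Test with $\chi^2(\psi-\psi_0)$, where $\chi$ is a cutoff. Take $\psi_0=\psi(x)$ if $B(x,t/2)\subset D$, and $\psi_0=0$ otherwise. By (9), $|\psi-\psi_0|\le C\ln(t/\varepsilon)$ in this disc. The first estimate follows.

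Next, $\rho$ satisfies the Neumann condition and
$$-\Delta\rho+\rho\big(|j(v)|^2+2A\cdot j(v)\big)=\varepsilon^{-2}\rho(1-\rho^2).$$
Test with $\chi^2(1-\rho)$, where now $\chi$ is supported in $B(x,t/4)$ and equals $1$ on $B(x,t/8)$. Since $|j(v)|+|A|\le C/\varepsilon$ there,
$$\varepsilon^{-2}\int\chi^2(1-\rho)^2\le C+C\varepsilon^{-1}\int\chi^2|1-\rho|\,|j(v)|.$$
The left side is therefore at most $C+C\int\chi^2|j(v)|^2\le C\ln^2(t/\varepsilon)$. Cauchy–Schwarz gives the second estimate in (12).

For $a\in Z$, let $\bar\psi_a(t)$ be the mean of $\psi$ on $\partial B(a,t)$. For almost every $t$ with $B(a,t)\subset D$,
$$\bar\psi_a'(t)=-\frac1t\sum_{b\in Z\cap B(a,t)}d_b-\frac1{2\pi t}\int_{\partial B(a,t)}Y\cdot\tau.\tag{13}$$
Sum (12) over dyadic annuli, and use the Lipschitz bound on $\psi$ in the core. Since $\sum_k2^{-k}k^2<\infty$, we get
$$\big|\bar\psi_a(t)-\psi(a)+d_a\ln(t/\varepsilon)\big|\le C\qquad\text{for }2C_0\varepsilon\le t\le\tfrac12\min(r,1/L).\tag{14}$$

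### Step 4. Separation: $r\ge c/L$

Suppose that $rL\to0$ along a sequence. Let $a$ be a zero at which $r$ is attained. Put $\ell=\ln(r/\varepsilon)\to\infty$, and use the variable $z=(x-a)/r$.

Along a subsequence, the rescaled domains converge to a plane or half-plane $\Pi$. The rescaled zeros converge locally, with their degrees, to a $1$-separated set $Z_\infty\ni0$ at distance at least $1$ from $\partial\Pi$.

For fixed $\varrho$, the disc $B(a,\varrho r)$ contains boundedly many zeros. Each core contributes $O(\varepsilon)$ to $\int|Y|$. Covering the rest dyadically and using (12), we get
$$r^{-1}\int_{B(a,\varrho r)\cap D}|Y|\le C_\varrho\big(e^{-\ell}\ell^3+Lr\big)\to0.\tag{15}$$

*Suppose $\Pi$ is a half-plane.* By (10) and (12), the functions $\ell^{-1}\psi(a+rz)$ are bounded in $L^\infty_{\rm loc}(\mathbb R^2)$ and in $H^1_{\rm loc}(\mathbb R^2\setminus Z_\infty)$. Any limit $\Psi$ satisfies $|\Psi|\le1/2$ and has zero trace on $\partial\Pi$. By (11) and (15), it is harmonic in $\Pi$. Hence $\Psi=0$, by reflection and Liouville's theorem.

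Averaging (14) over $r/4<t<r/2$ now gives $d_a\psi(a)/\ell\to1$. This contradicts (10).

*Suppose $\Pi$ is the plane.* Then $Z_\infty$ contains a point of modulus $1$. By (9), the functions
$$\varphi_\varepsilon(z)=d_a\big(\psi(a+rz)-\psi(a)\big)+\ln(1+r|z|/\varepsilon)+C$$
are nonnegative. By (13)–(15), their circular means about $0$ are locally bounded. So they subconverge to a nonnegative measure $\varphi$, which satisfies
$$-\Delta\varphi=2\pi\sum_{b\in Z_\infty\setminus\{0\}}d_ad_b\,\delta_b\quad\text{in }\mathbb R^2.$$
Near $b$, $\varphi$ equals $-d_ad_b\ln|z-b|$ plus a harmonic function. Nonnegativity forces $d_ad_b=1$. Thus $\varphi$ is a nonnegative superharmonic function on $\mathbb R^2$, and so it is constant. This contradicts $Z_\infty\ne\{0\}$.

Therefore $r\ge c/L$. In particular, $\#Z\le CL^2$.

### Step 5. Signs and location

Put $h=\sum d_ag(\cdot,a)$ and $Y_0=(\rho^2-1)(j(v)+A)$. Outside the cores, (8) gives $\|1-\rho^2\|_{L^4}\le C(\varepsilon L)^{1/2}$ and $\||j(v)|+|A|\|_{L^2}\le CL$. Inside them, $|j(v)|\le C/|x-a|$. Hence
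$$\|Y_0\|_{L^{4/3}}+\|j(u)-j(v)\|_{L^{4/3}}\le\varepsilon^{1/2}L^C.\tag{16}$$
The function $\psi_1=\psi+\Omega\zeta-h$ belongs to $W_0^{1,4/3}(D)$ and solves $-\Delta\psi_1=\operatorname{curl}Y_0$. Also, $j(v)+\nabla^\perp h=-\nabla^\perp\psi_1-Y_0$. The $W^{1,4/3}$ estimate for the Dirichlet problem and Sobolev's inequality give
$$\|\psi_1\|_{L^4}+\|j(v)+\nabla^\perp h\|_{L^{4/3}}\le\varepsilon^{1/2}L^C.\tag{17}$$

By Step 4, $\hat h_a=h+d_a\ln|x-a|$ is harmonic in $B(a,c/L)$, with $|\nabla\hat h_a|\le CL^3$ there. Average (14) over the annulus $L^{-4}/2<|x-a|<L^{-4}$. On this annulus $h$ and $\Omega\zeta$ oscillate by $O(1)$, and $\psi_1$ has mean $o(1)$. Since $|\psi(a)|\le L/2+C$ by (10), we obtain
$$d_a\big(h-\Omega\zeta(a)\big)\le-L/2+C\ln L\quad\text{on }\partial B(a,L^{-4}).\tag{18}$$

If $d_a=1$, this reads $h\le m-V(a)+C\ln L$. Outside the discs $B(a,L^{-4})$ with $d_a=1$, the function $h$ is subharmonic, and it vanishes on $\partial D$. So $h\le m+C\ln L=o(L)$ there.

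If some $d_a=-1$, then (18) would give $h\ge L/2-C\ln L$ on its circle, which is impossible. So all degrees are $+1$. Then $h\ge0$, and (18) gives $V(a)=o(L)$. Hence $Z\subset K$.

### Step 6. The lower bound

Let $s=\varepsilon^{1/3}$. By (8), (17) and Hölder's inequality, there are radii $s_a\in(s,2s)$ with the following property. With $B_a=B(a,s_a)$,
$$\int_{\partial B_a}|\nabla u|^2+\frac{(1-\rho^2)^2}{\varepsilon^2}\le\frac{CL^2}s,\qquad\int_{\partial B_a}|j(v)+\nabla^\perp h|\le\Big(\frac\varepsilon s\Big)^{1/2}L^C=sL^C.\tag{19}$$
So on $\partial B_a$ we have $u=\rho e^{i(\theta+\alpha+\phi)}$, with $\alpha$ constant and $|\phi|\le sL^C$.

*Inside the discs.* Extend $u|_{B_a}$ to the disc of radius $s_a'=(1+s)s_a$. Do this by interpolating linearly in the radius, from $\rho$ to $f(s_a'/\varepsilon)$ and from $\phi$ to $0$.

The added annulus has thickness comparable to $s^2$. By (19), its tangential and potential energies are $O(sL^2)$. The radial derivative of the phase costs at most $sL^C$. That of the modulus costs $O(\varepsilon^2L^2/s^3)$.

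The extension has the boundary values of $e^{i\alpha}U((x-a)/\varepsilon)$. The minimality of $U$ and (2) give
$$E_\varepsilon(u;B_a)\ge\pi\ln(s_a/\varepsilon)+\gamma-sL^C.\tag{20}$$

*Outside the discs.* Let $D'=D\setminus\bigcup B_a$ and $X=-\nabla^\perp h$. In $D'$ we have $|X|\le C/s$ and
$$\tfrac12|\nabla u|^2\ge\rho^2\big(j(v)\cdot X-\tfrac12|X|^2\big)=\tfrac12|X|^2+(j(v)-X)\cdot X+(\rho^2-1)\big(j(v)\cdot X-\tfrac12|X|^2\big).$$
By (8), the last term has integral $O(\varepsilon L/s^2)=O(sL)$.

The field $j(v)-X$ is curl-free in $D'$, and $h=0$ on $\partial D$. So the middle term integrates, up to sign, to $\sum_a\int_{\partial B_a}h\,(j(v)-X)\cdot\tau$. Each circulation vanishes, so we may subtract from $h$ its mean on each circle. By (19), the sum is $O(sL^C)$.

By (16), $\int_D A\cdot j(u)=-2\pi\Omega\sum_a\zeta(a)+O(\varepsilon^{1/2}L^C)$. Combining these estimates with (3), (4) and (20), we get
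$$\mathcal F_\varepsilon(u)\ge H(Z)-\varepsilon^{1/3}L^C.$$
Together with (6) and (16), this proves Theorem 2. ∎

## 4. The periodic model

**Proof of (1).** Let $l$ range over $-\frac{M-1}2,\dots,\frac{M-1}2$. The Vandermonde formula and Hadamard's inequality give
$$\prod_{j\ne k}\Big|2\sin\frac{\pi(z_j-z_k)}M\Big|=\big|\det(e^{2\pi ilz_j/M})_{j,l}\big|^2\le\prod_j\frac{\sinh2\pi y_j}{\sinh(2\pi y_j/M)}\le M^M\prod_j\frac{\sinh2\pi y_j}{2\pi y_j}.$$
Hence $W\ge-\sum_j\min(2\pi^2y_j^2/3,\,2\pi|y_j|)$. So $e$ is finite, and $e\ge0$ for $\kappa\ge2\pi^2/3$.

Taking $M=1$ shows $e\le0$. Taking $M=2$ and $z=(iy,1-iy)$ shows $e(\kappa)\le\kappa y^2-\ln\cosh\pi y$. This is negative for small $y\neq0$ if $\kappa<\pi^2/2$. Finally, $e$ is nondecreasing and concave, hence continuous. ∎

We next rewrite $W$ in terms of displacements. For real points, this is close to the convexity argument for the one-dimensional log gas in [14]. Extend $z$ by $z_{j+M}=z_j+M$, and put
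$$z_j=j+\beta_j,\qquad w_{jk}=\frac{\beta_j-\beta_k}{j-k},\qquad T(w)=\operatorname{Re}w-\ln|1+w|.$$
Then
$$W(z)=\sum_{j=1}^M\ \sum_{k\in\mathbb Z\setminus\{j\}}T(w_{jk}).\tag{21}$$
Indeed, $W=0$ when $\beta=0$, and Euler's product for the sine gives the logarithms. For each fixed $j-k$, the linear terms sum to zero over a period.

We need three elementary inequalities:
$$T(w)\ge-\tfrac12|w|^2,\qquad\qquad|T(w)|\le C_\delta|w|^2\ \text{ if }|1+w|\ge\delta,\tag{22}$$
$$T(w)+4(\operatorname{Im}w)^2\ge c\min\{1,(|1+w|-1)^2\}\quad\text{if }\operatorname{Re}w\ge-1.\tag{23}$$
Write $\varrho=|1+w|$. The first follows from $\ln\varrho\le(\varrho^2-1)/2$. The second follows from Taylor's formula at $0$ and the linear growth of $T$.

For (23), if $\varrho<1/4$ then $T\ge\ln4-1$. Otherwise,
$$T=(\varrho-1-\ln\varrho)-\frac{(\operatorname{Im}w)^2}{\varrho+1+\operatorname{Re}w},$$
and the denominator is at least $1/4$.

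For an interval $S$ of integers, put $W_S=\sum_{j\ne k\in S}T(w_{jk})$. If all $|\beta_j|\le b$, then (22) bounds the negative part of the interaction across the ends of $S$:
$$\sum_{j\in S,\ k\notin S}T(w_{jk})^-\le Cb^2\ln(2|S|).\tag{24}$$

**Lemma 5.** Let $b\ge1$ be an integer, let $|\beta_j|\le b$ on $S$, and let $y^*\in[-b,b]$. Uniformly for $\kappa$ in compact subsets of $(0,\infty)$,
$$W_S+\kappa\sum_{j\in S}(y_j-y^*)^2\ge|S|\,e(\kappa)-Cb^2\big(b+\ln(2|S|)\big).$$

*Proof.* Append to $S$ another $4b$ indices with $\beta=3ib$, and extend periodically.

Pairs in different copies of $S$ have $|w|\le1/2$. Pairs of appended indices have $w=0$. Mixed pairs at index distance $d$ have $|1+w|\ge\max(2b/d,\,1-4b/d)\ge1/3$.

By (21) and (22), the periodic configuration has $W\le W_S+Cb^2(b+\ln(2|S|))$. The appended points add $O(b^3)$ to the quadratic term. Now apply the definition of $e$ to this configuration, translated by $-iy^*$. ∎

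## 5. Proof of Theorem 3

By Theorem 2, it suffices to prove the statements for $\min H$ and for almost minimizers of $H$.

Put $N_0=\mathfrak cm/2\pi$ and $\Lambda=\ln^2m$. Parametrize $\Sigma$ clockwise by $\Gamma:\mathbb R/\mathbb Z\to\Sigma$ with $|\Gamma'|=\mathfrak c/\sigma$. Then $\mu_*$ corresponds to $d\xi$. Near $\Sigma$ we use the normal coordinates
$$\Phi(\xi+i\eta)=\Gamma(\xi)+i\eta\Gamma'(\xi),$$
in which $\eta>0$ is the outside. Functions on $\Sigma$ are regarded as functions of $\xi$. Note that $\int g(\cdot,y)\,d\mu_*(y)=2\pi p/\mathfrak c$.

### Step 1. Proof of (b)

We bound the potential from both sides and deduce a discrepancy estimate, as is classical for Fekete points [15].

Let $\mathbf a$ be an almost minimizer, and put $m_j=\min_\Sigma h_j$. Then $m_j\le\int h\,d\mu_*\le Cm$. The minimum principle gives $h_j\ge m_jp$. Since $\Omega\ge cm^2$, (ND) and (5) give
$$cm^2\operatorname{dist}(a_j,\Sigma)^2\le V(a_j)\le m_j(1-p(a_j))+C\le Cm\operatorname{dist}(a_j,\Sigma)+C.$$
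So $\operatorname{dist}(a_j,\Sigma)\le C/m$.

By (5) again, $h\ge(m-C)p$ in $D$. Hence $h\ge m-C$ at distance $O(1/m)$ from $\Sigma$.

Let $\tilde\nu$ be the sum of the uniform probability measures on the discs $B(a_j,1/m)$, and let $\tilde h=\int g(\cdot,y)\,d\tilde\nu(y)$. Near $\Sigma$, $\tilde h(x)$ is the mean of $h$ over $B(x,1/m)$.

Since $h_j$ is superharmonic, (5) shows that the mean of $h$ over $B(a_j,2/m)$ is at most $m+\ln m+C$. On that disc $h-m+C\ge0$. It follows that $\tilde h\le m+C\ln m$ on $B(a_j,1/m)$. By the maximum principle, this bound holds throughout $D$.

Thus $|\tilde h-mp|\le C\ln m$ on an $O(1/m)$-neighbourhood of $\Sigma$ containing $\operatorname{supp}\tilde\nu$. Outside this neighbourhood the difference is harmonic and vanishes on $\partial D$, so the bound holds everywhere. Since $-\Delta(\tilde h-mp)=2\pi(\tilde\nu-N_0\mu_*)$,
$$\Big|\int\chi\,d(\tilde\nu-N_0\mu_*)\Big|\le C\ln m\,\|\Delta\chi\|_{L^1}\qquad\text{for }\chi\in C_c^\infty(D).\tag{25}$$
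A fixed cutoff equal to $1$ near $\Sigma$ gives $N=N_0+O(\ln m)$.

Now take an arc $\Sigma'$, and enlarge its parameter interval by $C/m$ at both ends. Mollify the indicator of the enlarged interval in $\xi$, at scale $\tau(\eta)=(\eta^2+m^{-2})^{1/2}$. Multiply by a fixed cutoff in $\eta$, and call the result $\chi$.

The second derivatives of the mollified indicator are $O(\tau^{-2})$, and are supported on a set of $\xi$-length $O(\tau)$. So
$$\|\Delta\chi\|_{L^1}\le C+C\int_{-1}^1\frac{d\eta}{\tau(\eta)}\le C\ln m.$$
Moreover, $\chi=1$ on each disc whose centre projects into $\Sigma'$, and $\int\chi\,d\mu_*\le\mu_*(\Sigma')+C/m$. By (25), there are at most $N_0\mu_*(\Sigma')+C\Lambda$ such centres. The complementary arc gives the matching lower bound. This proves (b).

### Step 2. Flattening the energy

Write $a_j=\Phi(z_j/N)$, with $z_j=j+\beta_j$, and put $z_j/N=\xi_j+i\eta_j$ and $y_j=N\eta_j$. Call a family of configurations *regular* if
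$$|N-N_0|\le C\Lambda,\qquad|\beta_j|\le C\Lambda,\qquad|y_j|\le C.$$
By (b), almost minimizers are regular when ordered by $\xi_j$.

For a regular configuration, (ND) lets us write
$$2V(a_j)=\kappa_jy_j^2,\qquad\kappa_j=(1+o(1))\,\frac{4\pi^2\Omega}{m^2}\,\frac q{\sigma^2}(j/N),$$
uniformly in $j$. Define
$$Q_S=\sum_{j\in S}\kappa_j(y_j-\pi/\kappa_j)^2,$$
and let $Q$ be this sum over a full period. Let $\mathcal E_0$ be the right side of (a), without the terms $e(\kappa)$ and $o(m)$.

**Lemma 6.** For regular configurations, $H(\mathbf a)=\mathcal E_0+\pi(W(z)+Q)+o(m)$.

*Proof.* For $w=\xi+i\eta$ and $w'=\xi'+i\eta'$, put
$$P(w,w')=g(\Phi(w),\Phi(w'))+\ln|2\sin\pi(w-w')|.$$
We claim there are smooth periodic functions $P_0,P_1$ such that, with distances taken modulo $1$,
$$P=P_0(\xi,\xi')+\eta P_1(\xi,\xi')+\eta'P_1(\xi',\xi)+O\Big(\eta^2+\eta'^2+(|\eta|+|\eta'|)\frac{|\eta-\eta'|}{|w-w'|}\Big).\tag{26}$$

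Away from $\xi=\xi'$, this is Taylor's formula. Near it, use the smooth functions
$$\Gamma_1=\frac{\Gamma(\xi)-\Gamma(\xi')}{\xi-\xi'}\ne0,\qquad\Gamma_2(\xi,\xi')=\frac{\Gamma'(\xi)-\Gamma_1}{\xi-\xi'}.$$
They satisfy the identity
$$\frac{\Phi(w)-\Phi(w')}{w-w'}=\Gamma_1+i\big(\eta\Gamma_2(\xi,\xi')+\eta'\Gamma_2(\xi',\xi)\big)\Big(1-i\frac{\eta-\eta'}{w-w'}\Big).$$
Taking logarithms of moduli proves (26). It also gives
$$P_0(\xi,\xi)=R(\Gamma(\xi),\Gamma(\xi))+\ln(2\pi\sigma(\xi)/\mathfrak c).$$

For small $\eta\le0$ we have $p(\Phi(w))=1$. Also, $\int_0^1\ln|2\sin\pi(w-\xi')|\,d\xi'=\pi|\eta|$. Hence $\int_0^1P(w,\xi')\,d\xi'=2\pi/\mathfrak c-\pi\eta$. The remainder in (26) integrates to $O(\eta^2\ln(1/|\eta|))$, so
$$\int_0^1P_0(\xi,\xi')\,d\xi'=\frac{2\pi}{\mathfrak c},\qquad\int_0^1P_1(\xi,\xi')\,d\xi'=-\pi.$$

The measure $\sum\delta_{\xi_j}-N\,d\xi$ has a primitive of size $O(\Lambda)$. Integration by parts therefore gives
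$$\sum_{j,k}P_0(\xi_j,\xi_k)=\frac{2\pi N^2}{\mathfrak c}+O(\Lambda^2),\qquad\sum_kP_1(\xi_j,\xi_k)=-\pi N+O(\Lambda).$$
The remainders in (26) sum to at most
$$\frac Cm\sum_{j\ne k}\min\Big(1,\frac1{m|\xi_j-\xi_k|}\Big)=O(\Lambda).$$
Subtracting the diagonal terms, we obtain
$$\sum_{j\ne k}g(a_j,a_k)+\sum_jR(a_j,a_j)=W(z)+\frac{2\pi N^2}{\mathfrak c}-2\pi\sum_jy_j-\sum_j\ln\frac{2\pi N\sigma(\xi_j)}{\mathfrak c}+O(\Lambda^2).$$

Insert this into $H$, and use
$$\frac{2\pi^2N^2}{\mathfrak c}-2\pi mN=-\frac{\mathfrak cm^2}2+O(\Lambda^2),\qquad\kappa_jy_j^2-2\pi y_j=\kappa_j\Big(y_j-\frac\pi{\kappa_j}\Big)^2-\frac{\pi^2}{\kappa_j}.$$
The remaining sums are Riemann sums for the measure $N_0\,d\mu_*=(m/2\pi)\sigma\,ds$. ∎

### Step 3. Lower bound

Put $\hat\kappa=\min(\kappa,7)$ and $y^*=\pi/\kappa$. These are continuous functions of $\xi$. Since $7>\kappa_c$, we have $e(\hat\kappa)=e(\kappa)$.

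Fix $0\le\delta<\min\hat\kappa$. For a regular configuration and any interval $S$ with $|S|\le N$, we claim that
$$W_S+Q_S\ge\sum_{j\in S}\Big[e\big(\hat\kappa(j/N)-\delta\big)+\delta\big(y_j-y^*(j/N)\big)^2\Big]-o(m).\tag{27}$$

Since the $y_j$ are bounded, $Q_S\ge\sum_{j\in S}\hat\kappa(j/N)(y_j-y^*(j/N))^2-o(m)$. Set aside the part of this sum with coefficient $\delta$.

Cut $S$ into $O(\sqrt N)$ blocks of length at most $\sqrt N$. Freeze $\hat\kappa-\delta$ and $y^*$ on each block, at total cost $o(m)$. Then apply (24) and Lemma 5 to each block, with $b=O(\Lambda)$. Their errors total $O(\sqrt N\Lambda^3)=o(m)$. This proves (27).

By (24), $W\ge W_{\{1,\dots,N\}}-o(m)$. So (27) with $\delta=0$, together with Lemma 6, gives the lower bound in (a).

### Step 4. Upper bound

Take $N=\lfloor N_0\rfloor$. If $\lambda=\infty$, choose $z_j=j$. Then $W=0$ and $Q=\sum\pi^2/\kappa_j=o(m)$, as required.

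Let $\lambda<\infty$, and fix $\delta>0$. For each $\xi$ there is a periodic displacement pattern $\beta$, of some period $M$, with
$$W+\kappa(\xi)\sum_{j=1}^M(y_j-y^*(\xi))^2<M\big(e(\kappa(\xi))+\delta\big).$$
This inequality persists under small changes of $\xi$ and of the pattern. By compactness, we can cut $\mathbb R/\mathbb Z$ into finitely many intervals, with one pattern valid on each.

The patterns take finitely many values. Perturb them so that no two values have real parts differing by a nonzero integer. Define $\beta_j$, for $1\le j\le N$, by the pattern of the interval containing $j/N$.

This configuration is regular, and $|1+w_{jk}|\ge c_\delta$. By (22), $|T(w_{jk})|\le C_\delta/(j-k)^2$. So the junctions between patterns contribute $O_\delta(\ln N)$ to (21). Therefore
$$W+Q\le N\Big(\int_0^1e(\kappa)\,d\xi+\delta\Big)+o(m).$$
Apply Lemma 6 and let $\delta\to0$. This completes the proof of (a).

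### Step 5. Proof of (c) and (d)

Let $\mathbf a$ be an almost minimizer, ordered by $\xi_j$, so that $\operatorname{Re}w_{jk}\ge-1$. Let $S$ be the interval of indices projecting into $\Sigma'$, and let $S'$ complete it to a period.

By (a) and Lemma 6, $W+Q=N\int_0^1 e(\kappa)\,d\xi+o(m)$. By (24), $W\ge W_S+W_{S'}-o(m)$. Applying (27) to $S'$ with $\delta=0$, we get
$$W_S+Q_S\le\sum_{j\in S}e(\kappa(j/N))+o(m).\tag{28}$$

Put $\Theta=\sum_{j,\,j+1\in S}(y_{j+1}-y_j)^2$. For every integer $k_0\ge1$,
$$\sum_{j\ne k\in S}(\operatorname{Im}w_{jk})^2\le2k_0\Theta+CN/k_0.\tag{29}$$
Indeed, by Cauchy–Schwarz each fixed value of $j-k$ contributes at most $\Theta$. For $|j-k|>k_0$ we use instead that the $y_j$ are bounded.

*Suppose $\kappa>\kappa_c$ on $\Sigma'$.* Choose a small $\delta>0$ with $\hat\kappa-\delta\ge\kappa_c$ near $\Sigma'$. Then (27) and (28) give
$$\sum_{j\in S}\big(y_j-y^*(j/N)\big)^2=o(m),\qquad W_S\le o(m).$$
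Hence $\Theta=o(m)$. Letting $k_0\to\infty$ slowly, the left side of (29) is $o(m)$. Summing (23) over all pairs in $S$ now yields
$$\sum_{j,\,j+1\in S}\min\big\{1,(|z_{j+1}-z_j|-1)^2\big\}=o(m).$$
Finally, $n\,t_j=y_j+o(1)$. Also $n\,|a_{j+1}-a_j|=|z_{j+1}-z_j|+o(1)$ whenever $|z_{j+1}-z_j|\le2$. This proves (c).

*Suppose $\kappa<\kappa_c$ on $\Sigma'$.* By (1) and (28), $W_S\le-cm$. By (23), the left side of (29) is then at least $cm/4$. Choosing $k_0$ large and fixed gives $\Theta\ge c'm$.

Since the $y_j$ are bounded, at least $c''m$ indices in $S$ satisfy $|y_{j+1}-y_j|\ge c''$. For these indices, $n\,(t_{j+1}-t_j)=y_{j+1}-y_j+o(1)$, because $|\xi_{j+1}-\xi_j|\le C\Lambda/N$. This proves (d). ∎

## References

1. S. Alama, L. Bronsard, V. Millot, *Γ-convergence of 2D Ginzburg–Landau functionals with vortex concentration along curves*, J. Anal. Math. 114 (2011); arXiv:0906.4862.
2. N. Rougerie, *Vortex rings in fast rotating Bose–Einstein condensates*, Arch. Ration. Mech. Anal. 203 (2012); arXiv:1009.1982.
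3. F. Bethuel, H. Brezis, F. Hélein, *Ginzburg–Landau Vortices*, Birkhäuser, 1994.
4. S. Serfaty, *On a model of rotating superfluids*, ESAIM Control Optim. Calc. Var. 6 (2001).
5. E. Sandier, S. Serfaty, *From the Ginzburg–Landau model to vortex lattice problems*, Comm. Math. Phys. 313 (2012).
6. A. Contreras, S. Serfaty, *Large vorticity stable solutions to the Ginzburg–Landau equations*, arXiv:1109.1837.
7. A. Contreras, R. L. Jerrard, *Local minimizers with unbounded vorticity for the 2d Ginzburg–Landau functional*, arXiv:1911.06914.
8. C. García-Azpeitia, T. Hudson, *Curve-supported concentrations of vortices and screw dislocations subject to confinement*, arXiv:2611.03866.
9. S. Fishman, G. De Chiara, T. Calarco, G. Morigi, *Structural phase transitions in low-dimensional ion crystals*, arXiv:0710.1831.
10. I. Shafrir, *Remarks on solutions of $-\Delta u=(1-|u|^2)u$ in $\mathbb R^2$*, C. R. Acad. Sci. Paris 318 (1994); P. Mironescu, *Les minimiseurs locaux pour l'équation de Ginzburg–Landau sont à symétrie radiale*, ibid. 323 (1996); E. Sandier, *Locally minimising solutions of $-\Delta u=u(1-|u|^2)$ in $\mathbb R^2$*, Proc. Roy. Soc. Edinburgh A 128 (1998).
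11. R.-M. Hervé, M. Hervé, *Étude qualitative des solutions réelles d'une équation différentielle liée à l'équation de Ginzburg–Landau*, Ann. Inst. H. Poincaré Anal. Non Linéaire 11 (1994).
12. W. Hoeffding, *The strong law of large numbers for U-statistics*, Univ. North Carolina Inst. Statist. Mimeo Series 302 (1961).
13. L. Lassoued, P. Mironescu, *Ginzburg–Landau type energy with discontinuous constraint*, J. Anal. Math. 77 (1999).
14. E. Sandier, S. Serfaty, *1D log gases and the renormalized energy: crystallization at vanishing temperature*, Probab. Theory Related Fields 162 (2015).
15. V. V. Andrievskii, H.-P. Blatt, *Discrepancy of Signed Measures and Polynomial Approximation*, Springer, 2002.
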